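\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\kk}{k}
\newcommand{\modA}{\mathrm{mod}\,A}
\newcommand{\indA}{\mathrm{ind}\,A}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\leads}{\rightsquigarrow}

\title{Algebras with nilpotent infinite radical are domestic}
\author{Claude}
\date{Autonomous unpublished manuscript}

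\begin{document}

\begin{abstract}
  Covering functors over mesh categories are used to study the generic
  modules of a finite-dimensional algebra over an algebraically closed
  field. With finitely many exceptions, every morphism from a
  finite-dimensional module to a generic module is shown to factor through
  the infinite radical. This is applied to prove the conjecture of Kerner
  and Skowro\'nski that an algebra whose module category has nilpotent
  infinite radical is domestic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field
$\kk$. Write $\modA$ for the category of finite-dimensional right
$A$-modules and $\indA$ for a full subcategory of representatives of the
indecomposable ones. Let $\rad$ be the radical of $\modA$. The
\emph{infinite radical} is the ideal $\rad^\infty=\bigcap_n\rad^n$. It
consists of the morphisms about which the Auslander-Reiten quiver says
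nothing, and its size reflects the representation type. By a theorem of
Auslander it vanishes exactly when $A$ has finite representation type (see
\cite[V.7]{ARS}), and $(\rad^\infty)^2=0$ already forces finite type
\cite{CMMS}.

Kerner and Skowro\'nski proved in \cite{KS} that $A$ is tame when
$\rad^\infty$ is nilpotent, or merely $T$-nilpotent on one side. It has been
conjectured since that paper that the nilpotency of $\rad^\infty$ forces $A$
to be \emph{domestic}. This means that $A$ is tame and that the number of
one-parameter families needed to describe almost all indecomposable modules
of dimension $d$ is bounded independently of $d$. The conjecture was
established for standard selfinjective algebras \cite{KS}, for cycle-finite
algebras \cite{Sk} and for special biserial algebras \cite{Sch}. Each of
these results rests on a detailed description of the modules over the
algebras concerned. To the best of the author's knowledge the general case
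has remained open. The first main result settles it, under either of the two
$T$-nilpotency conditions.

\begin{Thm}\label{thm1}
  Let $A$ be a finite-dimensional algebra over an algebraically closed
  field. Assume that one of the following conditions holds.
  \begin{enumerate}[(a)]
  \item For every sequence $X_0\xrightarrow{f_1}X_1\xrightarrow{f_2}\cdots$
    of morphisms in $\rad^\infty$ between indecomposable modules, there
    exists $n$ such that $f_n\cdots f_1=0$.
  \item For every sequence $X_0\xleftarrow{f_1}X_1\xleftarrow{f_2}\cdots$ of
    morphisms in $\rad^\infty$ between indecomposable modules, there exists
    $n$ such that $f_1\cdots f_n=0$.
  \end{enumerate}
  Then $A$ is domestic. In particular, $A$ is domestic if $\rad^\infty$ is
  nilpotent.
\end{Thm}

There are domestic algebras whose infinite radical is not nilpotent
\cite{Sch}, so the last assertion has no converse.

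By a theorem of Crawley-Boevey \cite{CB1}, $A$ is domestic if and only if it
has finitely many generic modules. Given $X\in\modA$ and an arbitrary module
$G$, let $R(X,G)$ be the quotient of $\Hom_A(X,G)$ by the subspace of the
composites $X\xrightarrow{f}Y\to G$ with $Y\in\modA$ and $f\in\rad^\infty$.
Condition (a) implies that $R(-,G)\neq0$ for every non-zero $G$.
Theorem~\ref{thm1} therefore reduces to the second main result, which makes
no assumption on $A$.

\begin{Thm}\label{thm2}
  Let $A$ be a finite-dimensional algebra over an algebraically closed
  field. Up to isomorphism, there are only finitely many generic $A$-modules
  $G$ such that $R(X,G)\neq0$ for some $X\in\modA$. Their number is at most
  the number of Euclidean right stable components of the Auslander-Reiten
  quiver of $A$.
\end{Thm}

Here a right stable component is called \emph{Euclidean} when it has no
oriented cycle and its right end has the shape $\NN\Delta$ for a Euclidean
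quiver $\Delta$ (see \ref{ss:acyclic}).

The main tool is the covering property of well-behaved functors. These
functors originate in \cite{Rie,BG}, and Chaio, Le Meur and Trepode
established their existence and covering property for arbitrary
Auslander-Reiten components \cite{CLT1,CLT2}. Their results describe
$\Hom_A(X,-)/\rad^\infty(X,-)$ by means of the mesh category of the universal
cover, so that subfunctors can be defined by conditions on paths. The proof
of Theorem~\ref{thm2} combines this with three facts. First, a functor whose
values on indecomposable modules have bounded breadth vanishes on generic
modules. This rules out sectional paths, and so $R(-,G)$ is carried by a path
with infinitely many hooks. Second, such a path can only end up in a right
stable component without oriented cycles. This step relies on Liu's analysis
of semi-stable components \cite{Liu}. Third, the length of $R(X,G)$ over
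$\End_A(G)$ satisfies a mesh inequality. A defect argument in the manner of
Happel, Preiser and Ringel \cite{HPR} then shows that the component is
Euclidean.

Section~\ref{sec:prel} collects the material needed on generic modules,
well-behaved functors and semi-stable components. Section~\ref{sec:generic}
proves Theorem~\ref{thm2}. Section~\ref{sec:appl} applies it to the powers of
the infinite radical and proves Theorem~\ref{thm1}.

Throughout, the composite of $f\colon X\to Y$ and $g\colon Y\to Z$ is written
$gf$. The objects of $\indA$ are identified with the vertices of the
Auslander-Reiten quiver $\Gamma(\modA)$, whose translation is $\tau$. The
notation $X\leads Y$ stands for a path, possibly trivial, in this quiver.
Then $X$ is a \emph{predecessor} of $Y$ and $Y$ is a \emph{successor} of $X$.

\section{Preliminaries}\label{sec:prel}

\subsection{Functors and generic modules}\label{ss:generic}

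A \emph{functor} on $\modA$ is a covariant $\kk$-linear functor with values
in vector spaces. Given a functor $\Phi$ and an arbitrary $A$-module $G$, set
\[
\Phi(G)=\varinjlim\Phi(Y),
\]
where $Y$ runs through the finite-dimensional submodules of $G$. This is a
left $\End_A(G)$-module. The assignment $\Phi\mapsto\Phi(G)$ is exact, it
preserves arbitrary sums of subfunctors, and it takes $\Hom_A(X,-)$ to
$\Hom_A(X,G)$. If $Y\in\modA$, $\varphi\in\Phi(Y)$ and $g\in\Hom_A(Y,G)$,
then $g\varphi$ denotes the image of $\varphi$ in $\Phi(G)$.

A module $G$ is \emph{endofinite} if it has finite length over $\End_A(G)$.
In that case $\Hom_A(X,G)$ has finite length over $\End_A(G)$ for every
$X\in\modA$. A \emph{generic} module is an indecomposable endofinite module
of infinite dimension. Its endomorphism ring is local, and finite direct sums
of generic modules are endofinite (see \cite[Sect.~4]{CB2}).

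\begin{thm}[{Crawley-Boevey \cite[4.4, 5.7]{CB1}}]
  The algebra $A$ is domestic if and only if it has only finitely many
  generic modules up to isomorphism.
\end{thm}

The next lemma is a form of the well-known description of the submodules of
an endofinite module over its endomorphism ring \cite[4.1]{CB2}.

\begin{lem}
  Let $G$ be endofinite, let $X\in\modA$ and let $u\in\Hom_A(X,G)$. For every
  large enough finite-dimensional submodule $Y\subseteq G$ containing $u(X)$,
  the corestriction $f\colon X\to Y$ of $u$ satisfies
  $\Hom_A(Y,G)f=\End_A(G)u$.
\end{lem}

\begin{proof}
  The $\End_A(G)$-modules $\Hom_A(Y,G)f$ contain $u$ and decrease as $Y$
  grows, hence they stabilise. Let $u'$ lie in the stable value. The sets
  $\{g\in\Hom_A(Y,G)\mid gf=u'\}$ are non-empty cosets of submodules in
  modules of finite length, and they form a directed inverse system. The
  limit of such a system is non-empty. An element of it is an endomorphism
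  $\varepsilon$ of $G$ with $\varepsilon u=u'$.
\end{proof}

\subsection{Morphisms modulo the infinite radical}\label{ss:R}

Set $R(X,Y)=\Hom_A(X,Y)/\rad^\infty(X,Y)$ for $X,Y\in\modA$. The value of the
functor $R(X,-)$ on a module $G$ is the space $R(X,G)$ of the introduction.
Since $\Hom_A(X,Y)$ is finite-dimensional, $\rad^\infty(X,Y)=\rad^n(X,Y)$ for
large $n$.

\begin{lem}
  Let $0\to X\to E\to Z\to0$ be an almost split sequence and let
  $Y\in\indA$. Then the sequences
  \[
  R(Y,X)\to R(Y,E)\to R(Y,Z)\quad\text{and}\quad R(Z,Y)\to R(E,Y)\to R(X,Y)
  \]
  are exact. If $Y\neq Z$, then $R(Y,E)\to R(Y,Z)$ is surjective.
\end{lem}

\begin{proof}
  Let $p\colon E\to Z$ be the right almost split morphism. Then
  $\rad^{n+1}(Y,Z)=p\,\rad^n(Y,E)$ for all $n\geqslant0$, and hence
  $\rad^\infty(Y,Z)=p\,\rad^\infty(Y,E)$. So if $pu\in\rad^\infty$, there is
  $v\in\rad^\infty$ such that $u-v$ factors through $X\to E$. The second
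  sequence is dual, and the last assertion is clear.
\end{proof}

\subsection{Well-behaved functors}\label{ss:wb}

Let $\Gamma$ be a connected component of $\Gamma(\modA)$ and let
$\pi\colon\tG\to\Gamma$ be its universal cover. Any two parallel paths in
$\tG$ have the same length. An arrow $x\to y$ of $\tG$ carries the space
$\irr(\pi x,\pi y)=\rad(\pi x,\pi y)/\rad^2(\pi x,\pi y)$. Fix a basis of each
of these spaces. A \emph{labelled path} is a path in $\tG$ together with a
basis vector for each of its arrows. The morphism spaces of the mesh category
$\kk(\tG)$ are spanned by the labelled paths.

A \emph{hook} in a path of $\Gamma$ or $\tG$ is a subpath $x\to y\to z$ with
$x=\tau z$. A path without hooks is \emph{sectional}. The map $\pi$ preserves
and reflects hooks. The relations defining $\kk(\tG)$ are linear combinations
of hooks. Therefore the sectional labelled paths are linearly independent
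modulo the span of those having a hook. If the middle term of an almost split
sequence is the sum of two non-isomorphic indecomposable modules, then the
two hooks of a corresponding mesh of $\tG$ are non-zero multiples of each
other in $\kk(\tG)$.

\begin{thm}[{Chaio, Le Meur, Trepode \cite{CLT2}}]
  There is a $\kk$-linear functor $F\colon\kk(\tG)\to\indA$, called
  well-behaved, which equals $\pi$ on objects and has the following property.
  For $x\in\tG$, $Y\in\Gamma$ and $n\geqslant0$, it maps the labelled paths of
  length $n$ into $\rad^n$ and induces a bijection
  \[
  \bigoplus_z\kk(\tG)(x,z)\longrightarrow\rad^n(\pi x,Y)/\rad^{n+1}(\pi x,Y),
  \]
  where $z$ runs through the endpoints of the paths of length $n$ starting in
  $x$ such that $\pi z=Y$.
\end{thm}

Fix such a functor $F$. For every $Y\in\indA$ it induces a bijection
\begin{equation}\label{eq:cover}
  \bigoplus_{\pi z=Y}\kk(\tG)(x,z)\xrightarrow{\ \sim\ }R(\pi x,Y),
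\end{equation}
under which the paths of length at least $n$ span the image of $\rad^n$. If
$Y\notin\Gamma$, both sides are zero. The following consequences are used
below.
\begin{enumerate}[(a)]
\item If $X,Y\in\indA$ and $R(X,Y)\neq0$, then $Y$ is a successor of $X$.
\item Given $x$ and $Y$, every long enough labelled path from $x$ to a vertex
  over $Y$ is zero in $\kk(\tG)$. In particular the sectional paths between
  two given modules have bounded length, as is also known from \cite{IT}.
\item Let $\Theta$ be a subfunctor of $\kk(\tG)(x,-)$. Let $\Theta^\sharp(Y)$
  be the image of $\bigoplus_{\pi z=Y}\Theta(z)$ under \eqref{eq:cover}. Then
  $\Theta^\sharp$ is a subfunctor of $R(\pi x,-)$. Indeed, \eqref{eq:cover}
  applied at $z$ shows that every morphism starting in $\pi z$ is, modulo
  $\rad^\infty$, a sum of images under $F$ of morphisms starting in $z$. The
  assignment $\Theta\mapsto\Theta^\sharp$ preserves sums and intersections.
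\end{enumerate}

\subsection{Semi-stable components}\label{ss:semistable}

The combinatorial results in \ref{ss:semistable}, \ref{ss:cylinder} and
\ref{ss:acyclic} are essentially due to Liu \cite{Liu}. They are proved here
in the form needed later.

A module $Y\in\indA$ is \emph{left stable} if $\tau^nY\neq0$ for all
$n\geqslant0$. In this paper a \emph{left stable component} is a connected
component, having at least one arrow, of the full subquiver of
$\Gamma(\modA)$ formed by the left stable modules. Right stable modules and
components are defined dually, and every statement below has a dual.

Let $\cT$ be a left stable component. An arrow $Z\to Y$ in $\cT$ yields an
arrow $\tau Y\to Z$. Hence $\cT$ is closed under $\tau$ and contains a path
$\tau Y\leads Y$ of length two for every $Y\in\cT$. By induction on the length
of a walk, for all $Y,Z\in\cT$ there is a path $\tau^cY\leads Z$ in $\cT$ for
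some $c\geqslant0$.

Let $Y$ be left stable and not $\tau$-periodic. Only finitely many modules
are adjacent to a projective or an injective one. So, for large $a$, the
middle term of the almost split sequence ending in $\tau^aY$ has neither
projective nor injective summands. Its summands are then left stable, and
their number does not depend on $a$. In particular $\tau^aY$ lies in a left
stable component for large $a$.

Since $\Gamma(\modA)$ is locally finite, a left or right stable neighbour of a
$\tau$-periodic module is $\tau$-periodic. Thus a left stable component which
contains a $\tau$-periodic module consists of such modules. By \cite{HPR} it
is then finite or a stable tube $\ZZ A_\infty/\tau^r$.

\begin{lem}
  Let $\cT$ be a left stable component without oriented cycles, let
  $Y\in\cT$ and let $X\in\indA$. For large $a$, every predecessor of
  $\tau^aY$ in $\Gamma(\modA)$ lies in $\cT$ and differs from $X$.
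\end{lem}

\begin{proof}
  Otherwise, for infinitely many $a$, there is a path ending in $\tau^aY$
  which starts in $X$ or in a module that is not left stable. If such a path
  is not contained in $\cT$, let $Z\to Z'$ be its last arrow with $Z$ not
  left stable. Then $\tau^mZ$ is projective for some $m\geqslant0$. Applying
  $\tau^m$ to the rest of the path gives a path
  $\tau^mZ'\leads\tau^{a+m}Y$ in $\cT$ which starts in a neighbour of a
  projective module. There are finitely many such neighbours. So in all cases
  some $Z''\in\cT$ admits paths $Z''\leads\tau^bY$ in $\cT$ for arbitrarily
  large $b$. There is also a path $\tau^cY\leads Z''$ in $\cT$. For $b>c$
  this gives an oriented cycle $\tau^bY\leads\tau^cY\leads Z''\leads\tau^bY$,
  a contradiction.
\end{proof}

\subsection{Cylinders}\label{ss:cylinder}

\begin{defn}
  Let $p,q$ be positive integers, and call $h(a,b)=pa-qb$ the \emph{height}
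  of $(a,b)\in\ZZ^2$. A \emph{cylinder} is a family of modules
  $W(a,b)\in\indA$, indexed by the points of non-negative height, such that
  $W(a+q,b+p)=W(a,b)$ and such that, whenever $h(a,b)\geqslant q$, there is
  an almost split sequence
  \[
  0\to W(a,b)\to W(a+1,b)\oplus W(a,b+1)\to W(a+1,b+1)\to0
  \]
  with $W(a+1,b)\neq W(a,b+1)$. Its \emph{boundary} is the finite set of the
  modules $W(a,b)$ with $0\leqslant h(a,b)<q$.
\end{defn}

This notion is self-dual: exchange $p$ with $q$ and replace $(a,b)$ by
$(-b,-a)$.

\begin{lem}
  Let $\cT$ be an infinite left stable component with an oriented cycle.
  \begin{enumerate}[(a)]
  \item If $\cT$ contains a $\tau$-periodic module, then there is a cylinder
    containing all but finitely many modules of $\cT$.
  \item Otherwise $\cT$ meets only finitely many $\tau$-orbits, and there is
    a cylinder containing $\tau^nY$ for every $Y\in\cT$ and all large $n$.
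  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Here $\cT$ is a stable tube. Its neighbours outside $\cT$ are neither
  left nor right stable, so they are finite in number. The modules of large
  quasi-length then form a cylinder, with $p=q$ equal to the rank of $\cT$.

  (b) Consider the non-trivial paths $W_0\to\cdots\to W_s$ in $\cT$ such that
  $W_s=\tau^rW_0$ for some $r\geqslant0$. An oriented cycle is one of them.
  Choose one with $s$ minimal and extend it to an infinite path by
  $W_{i+s}=\tau^rW_i$. Suppose that $W_i=\tau W_{i+2}$ for some $i$. If
  $s\leqslant2$, then $W_i$ is $\tau$-periodic. If $s\geqslant3$, then
  $W_i=\tau W_{i+2}\to\cdots\to\tau W_{i+s}=\tau^{r+1}W_i$ contradicts the
  minimality of $s$. So the infinite path is sectional, and $r>0$ by
  \ref{ss:wb}(b).

  Set $p=r$ and $q=r+s$. Write $a-b=js+i$ with $0\leqslant i<s$ and put
  $W(a,b)=\tau^{jr-b}W_i$. The exponent tends to infinity with the height, so
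  $W(a,b)$ is defined at all points of large height. One has
  $W(a+q,b+p)=W(a,b)$ and $W(a,b)=\tau W(a+1,b+1)$. Since the path $(W_i)_i$
  is sectional, $W(a+1,b)$ and $W(a,b+1)$ are non-isomorphic summands of the
  middle term of the almost split sequence starting in $W(a,b)$. Let $e(a,b)$
  be the dimension of a complement of these two summands, and set
  $d(a,b)=\dim W(a,b)-\dim W(a,b+1)$. Then
  \[
  d(a,b)=d(a+1,b)+e(a,b).
  \]
  By \ref{ss:semistable}, at large height the vanishing of $e(a,b)$ depends
  only on $a-b$ modulo $s$. Suppose that $e$ does not vanish identically at
  large height. Then $d(a,b)\to-\infty$ as $a\to\infty$, for every $b$. By
  periodicity, $d$ is negative at all points of large height. Hence
  $\dim W(a,b)>\dim W(a,b-1)>\dim W(a,b-2)>\cdots$, which is absurd.

  Thus $e=0$ at large height, and a translation of the indices gives a
  cylinder. If $Z\in\cT$ is adjacent to a module in the $\tau$-orbit of some
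  $W_i$, then $\tau^nZ$ is, for large $n$, a middle term of one of the
  sequences of this cylinder. As $\cT$ is connected, the remaining assertions
  follow.
\end{proof}

\subsection{Right stable components without oriented cycles}
\label{ss:acyclic}

Let $\cD$ be a right stable component without oriented cycles. By the dual of
the lemma in \ref{ss:semistable}, there exists $X\in\cD$ all of whose
successors lie in $\cD$ and are non-projective. Fix such an $X$ for each
$\cD$. Let $\Sigma$ be the full subquiver formed by the successors of $X$. It
is closed under $\tau^{-1}$ and meets every $\tau$-orbit that meets $\cD$. Let
$\Delta$ be the full subquiver formed by the $Y\in\Sigma$ with
$\tau Y\notin\Sigma$. In $\Sigma$ and $\Delta$, an arrow $Y\to Z$ is counted
$\dim\irr(Y,Z)$ times.

Let $\NN\Delta$ be the translation quiver with vertices $\tau^{-n}x$, for
$n\geqslant0$ and $x\in\Delta$, and with arrows
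$\tau^{-n}x\to\tau^{-n}y\to\tau^{-n-1}x$ for each arrow $x\to y$ of $\Delta$.
Let $\kk(\NN\Delta)$ be its ordinary mesh category. The component $\cD$ is
called \emph{Euclidean} if $\Delta$ is a Euclidean quiver.

\begin{prop}
  Every vertex of $\Sigma$ has finitely many predecessors in $\Sigma$, and
  $\Sigma=\NN\Delta$ with $\Delta$ connected. There is a functor
  $\kk(\NN\Delta)\to\indA$ which is the identity on objects and induces
  bijections $\kk(\NN\Delta)(Y,Z)\to R(Y,Z)$ for all $Y,Z\in\Sigma$.
\end{prop}

\begin{proof}
  Consider a path $X\leads Y$ of length $L$. If it has a hook
  $Z\to Z'\to\tau^{-1}Z$, apply $\tau^{-1}$ to the part ending in $Z$. This
  gives a path $\tau^{-1}X\leads Y$ of length $L-2$. Repeating the process
  gives a sectional path $\tau^{-j}X\leads Y$ of length $L-2j$. For fixed $Y$,
  the integer $j$ is bounded by the dual of the lemma in \ref{ss:semistable},
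  and $L-2j$ is bounded by \ref{ss:wb}(b). So $L$ is bounded, which proves the
  first assertion. It also shows that every vertex of $\Sigma$ is uniquely of
  the form $\tau^{-n}x$ with $x\in\Delta$ and $n\geqslant0$.

  Let $x\to y$ be an arrow of $\Sigma$. Since $\Sigma$ has no projective
  module, there is a path $\tau x\to\tau y\to x$. If $y\in\Delta$, then
  $x\in\Delta$. Hence $\Delta$ is closed under predecessors in $\Sigma$, and
  so it is connected. If $x\in\Delta$ and $y\notin\Delta$, then
  $\tau y\in\Delta$, by the previous case applied to $\tau y\to x$. Therefore
  $\Sigma=\NN\Delta$.

  The functor is constructed by induction, like a well-behaved functor. Assign
  irreducible morphisms to the arrows of $\Delta$ in such a way that the
  arrows from $x$ to $y$ give a basis of $\irr(x,y)$. Let $Z\in\Sigma$ and
  suppose that the meshes starting in the proper predecessors of $Z$ in
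  $\Sigma$ have been treated. Then morphisms are assigned to all the arrows
  starting in $Z$, and together they form a minimal left almost split
  morphism. Assign the components of its cokernel to the arrows ending in
  $\tau^{-1}Z$. The mesh relations hold by construction.

  Fix $Y\in\Sigma$ and argue by induction on the number of predecessors of $Z$
  in $\Sigma$. If $Z=Y$, both spaces are $\kk$. Let $Z\neq Y$, and let $E\to Z$
  be minimal right almost split. By \ref{ss:R}, $R(Y,Z)$ is the cokernel of
  $R(Y,\tau Z)\to R(Y,E)$. By \ref{ss:wb}(a), the modules outside $\Sigma$
  contribute nothing to these two terms. The space $\kk(\NN\Delta)(Y,Z)$ has
  the same presentation, and the induction hypothesis concludes the proof.
\end{proof}

For $Y\in\Sigma$, the functor $R(Y,-)$ vanishes on the indecomposable modules
outside $\Sigma$. It may thus be identified with $\kk(\NN\Delta)(Y,-)$.

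The spaces $\kk(\NN\Delta)(Y,Z)$ can be computed over hereditary algebras.
Given $Z$, let $\Delta'$ be any finite full subquiver of $\Delta$ which is
closed under predecessors and such that $\NN\Delta'$ contains the predecessors
of $Z$ in $\Sigma$. Then $\kk(\NN\Delta)(Y,Z)=\kk(\NN\Delta')(Y,Z)$ for all
$Y\in\NN\Delta'$. Let $H$ be the hereditary algebra whose indecomposable
projective modules $P_y$, for $y\in\Delta'$, satisfy
$\rad P_y=\bigoplus_{x\to y}P_x$. The following facts are classical (see
\cite{Ri} and \cite[I.5]{Ha}).
\begin{itemize}
\item If $\Delta'$ is not Dynkin, then $\kk(\NN\Delta')$ is equivalent to the
  category of indecomposable preprojective $H$-modules, with $y$ corresponding
  to $P_y$.
\item If $\Delta'$ is Dynkin, then $\kk(\NN\Delta')$ is a full subcategory of
  the category of indecomposable objects in $D^b(\mathrm{mod}\,H)$. Its
  morphism spaces have dimension at most $6$.
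\end{itemize}

\begin{lem}
  There are only finitely many Euclidean right stable components.
\end{lem}

\begin{proof}
  Let $\cD$ be one of them. If $\cD$ is not a connected component of
  $\Gamma(\modA)$, then it has a neighbour $\tau^mI$ with $I$ injective.
  Applying $\tau^{-m}$ shows that $\cD$ contains a neighbour of $I$. Only
  finitely many $\cD$ contain a neighbour of an injective module, and only
  finitely many contain a projective module.

  In the remaining case $\cD$ is a connected component of $\Gamma(\modA)$ of
  the shape $\ZZ\Delta$. This is known to be impossible \cite{Zh}. Indeed,
  $Y\mapsto\dim Y$ would be a positive additive function on $\ZZ\Delta$. A
  power of the Coxeter transformation of $\Delta$ is unipotent with Jordan
  blocks of size at most two, so that function would be periodic, hence
  bounded. But a component whose modules have bounded length is finite
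  \cite[VI.1.4]{ARS}.
\end{proof}

\section{Generic modules modulo the infinite radical}\label{sec:generic}

In this section $G$ is a generic $A$-module. For $X\in\modA$, the length of
$R(X,G)$ over $\End_A(G)$ is denoted by $\ell(X)$. By \ref{ss:R}, every almost
split sequence $0\to X\to E\to\tau^{-1}X\to0$ gives the inequality
\begin{equation}\label{eq:mesh}
  \ell(E)\leqslant\ell(X)+\ell(\tau^{-1}X).
\end{equation}

\subsection{Functors of bounded breadth}\label{ss:breadth}

A functor $\Phi$ has \emph{bounded breadth} if there is an integer $n$ such
that, for every $Y\in\indA$, each $\End_A(Y)$-submodule of $\Phi(Y)$ is
generated by $n$ elements. This holds if $\dim\Phi(Y)$ is bounded on $\indA$.
It also holds if every $\Phi(Y)$ is uniserial over $\End_A(Y)$.

\begin{lem}
  Let $X\in\modA$ and let $\Phi$ be a subquotient of $\Hom_A(X,-)$ of bounded
  breadth. Then $\Phi(G)=0$.
\end{lem}

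\begin{proof}
  Write $\Phi=\Xi_1/\Xi_0$ with $\Xi_0\subseteq\Xi_1\subseteq\Hom_A(X,-)$, and
  let $n$ be as in the definition. Suppose that $\Phi(G)\neq0$, and let $S$ be
  a simple $\End_A(G)$-submodule of it. The ring $\End_A(G)$ is local, and $G$
  has finite length over it and infinite dimension over $\kk$. Hence the
  residue division ring of $\End_A(G)$ has infinite dimension over $\kk$, and
  so has the division ring of endomorphisms of $S$. Let $d_0,\ldots,d_n$ be
  endomorphisms of $S$ which are linearly independent over $\kk$. Then
  \[
  L=\{(d_0(s),\ldots,d_n(s))\mid s\in S\}
  \]
  is an $\End_A(G)$-submodule of $\Phi(G)^{n+1}$. Given $Y\in\modA$ and
  $\varphi=(\varphi_0,\ldots,\varphi_n)\in\Phi(Y)^{n+1}$, call the pair
  $(Y,\varphi)$ \emph{admissible} if $\Hom_A(Y,G)\varphi$ is non-zero and
  contained in $L$.

  Admissible pairs exist. Indeed, lift a non-zero element of $L$ to
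  $u=(u_0,\ldots,u_n)\in\Xi_1(G)^{n+1}$ and view $u$ as a morphism
  $X^{n+1}\to G$. Choose $Y\subseteq G$ as in the lemma of \ref{ss:generic},
  large enough for the corestrictions of the $u_i$ to lie in $\Xi_1(Y)$. Their
  classes in $\Phi(Y)$ form an admissible pair.

  After projecting onto a suitable direct summand, one may assume that $Y$ is
  indecomposable. Let $J=\rad(Y,Y)$. If $r\in J$ and
  $\Hom_A(Y,G)r\varphi\neq0$, then $(Y,r\varphi)$ is admissible too. Since $J$
  is nilpotent, one may also assume that $\Hom_A(Y,G)J\varphi_i=0$ for all $i$.

  The submodule generated by the $n+1$ elements $\varphi_i$ is generated by $n$
  elements, and $\End_A(Y)/J=\kk$. So there are $c_0,\ldots,c_n\in\kk$, not all
  zero, such that $\sum_ic_i\varphi_i\in\sum_iJ\varphi_i$. Choose
  $g\colon Y\to G$ with $g\varphi\neq0$. Then $g\varphi=(d_i(s))_i$ for some
  $s\neq0$, and
  \[
  \sum_ic_id_i(s)=g\sum_ic_i\varphi_i=0.
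  \]
  As $S$ is simple, $\sum_ic_id_i=0$. This contradicts the choice of the $d_i$.
\end{proof}

\subsection{Factorisation through hooks}\label{ss:hooks}

Keep the notation of \ref{ss:wb}. For a labelled path $\gamma$ from $x$ to $z$,
let $\gamma^*\colon R(\pi z,G)\to R(\pi x,G)$ be the composition with
$F(\gamma)$.

\begin{lem}
  Let $x\in\tG$. Then $R(\pi x,G)$ is the sum of the images of the maps
  $\gamma^*$, where $\gamma$ runs through the labelled paths starting in $x$
  and having a hook.
\end{lem}

\begin{proof}
  Let $\Theta$ be the subfunctor of $\kk(\tG)(x,-)$ spanned by the labelled
  paths having a hook, and set $\Phi=R(\pi x,-)/\Theta^\sharp$. The assertion
  is that $\Phi(G)=0$.

  By \eqref{eq:cover}, the sectional labelled paths starting in $x$ form a
  basis of $\bigoplus_{Y\in\indA}\Phi(Y)$. Given such a path $\gamma$, let
  $\Phi_\gamma$ be spanned by the basis elements which begin with $\gamma$. It
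  is a subfunctor of $\Phi$ by \ref{ss:wb}(c). Call \emph{children} of $\gamma$
  the sectional labelled paths obtained by adding one arrow to $\gamma$. The
  subfunctors $\Phi_{\gamma'}$, for $\gamma'$ a child of $\gamma$, form a
  direct sum, and the quotient of $\Phi_\gamma$ by this sum is simple. By
  \ref{ss:breadth},
  \[
  \Phi_\gamma(G)=\bigoplus_{\gamma'\text{ child of }\gamma}\Phi_{\gamma'}(G).
  \]

  Suppose that $\Phi(G)\neq0$. Choose $\gamma_0$ such that $\Phi_{\gamma_0}(G)$
  is non-zero and of minimal length. By the above equality, there is a sequence
  $\gamma_0,\gamma_1,\ldots$ in which $\gamma_{i+1}$ is the only child of
  $\gamma_i$ whose subfunctor does not vanish on $G$. Let $\Psi$ be the quotient
  of $\Phi_{\gamma_0}$ by the sum of the subfunctors attached to all the other
  children of the $\gamma_i$. Then $\Psi(G)=\Phi_{\gamma_0}(G)\neq0$.

  Let $Y_i$ be the image under $\pi$ of the endpoint of $\gamma_i$. For
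  $Y\in\indA$, the finite-dimensional space $\Psi(Y)$ has as a basis the
  $\gamma_i$ such that $Y_i=Y$. Let $i<j$ be such that $Y_i=Y_j=Y$. The image
  under $F$ of the part of $\gamma_j$ following $\gamma_i$ is an endomorphism of
  $Y$ which lies in $\rad^{j-i}$. It maps $\gamma_i$ to $\gamma_j$. By
  \eqref{eq:cover}, it maps the basis elements of index greater than $i$ into
  the span of those of index greater than $j$. It follows that a non-zero
  element of $\Psi(Y)$ whose first non-zero coordinate has index $i$ generates
  the span of all the basis elements of index at least $i$. So $\Psi(Y)$ is
  uniserial over $\End_A(Y)$, and $\Psi(G)=0$ by \ref{ss:breadth}. This is a
  contradiction.
\end{proof}

\subsection{Paths with infinitely many hooks}\label{ss:paths}

The following result does not involve $G$.

\begin{prop}
  Let $x_0\to x_1\to\cdots$ be an infinite labelled path in $\tG$ with
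  infinitely many hooks. Assume that all its initial segments are non-zero in
  $\kk(\tG)$. Then there is a right stable component without oriented cycles
  which contains $\pi x_n$ for all large $n$.
\end{prop}

\begin{proof}
  Set $X_n=\pi x_n$. By \ref{ss:wb}(b), each module occurs only finitely many
  times among the $X_n$.

  \emph{Step 1: a cylinder contains $X_n$ for only finitely many $n$.} Suppose
  that this fails for a cylinder $W$, with boundary $B$. Choose $n$ such that
  \begin{itemize}
  \item $X_n=W(a,b)$ for some $(a,b)$,
  \item $X_m\notin B$ for all $m\geqslant n$,
  \item every labelled path of length at least $n$ from $x_0$ to a vertex over
    $B$ is zero in $\kk(\tG)$.
  \end{itemize}
  By the definition of a cylinder, the path $X_n\to X_{n+1}\to\cdots$ is
  described by a sequence of steps $(1,0)$ and $(0,1)$ starting from $(a,b)$
  and staying at height at least $q$. The two middle terms of each mesh are
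  distinct, so a hook consists of one step of each kind. Hence there are
  infinitely many steps $(0,1)$. Choose $m$ such that more than $h(a,b)/q$ of
  them occur between $X_n$ and $X_m$.

  As long as a sequence of steps stays at height at least $q$, a step $(1,0)$
  followed by a step $(0,1)$ may be replaced by the same two steps in the other
  order. This multiplies the class of the lifted path in $\kk(\tG)$ by a
  non-zero scalar. By the choice of $m$, the steps $(0,1)$ cannot all be brought
  to the front without reaching a point of height less than $q$. Thus
  $x_0\to\cdots\to x_m$ is a multiple of a path which meets a vertex over $B$
  after at least $n$ arrows. It is therefore zero, a contradiction.

  \emph{Step 2: if $Y$ is left stable and not $\tau$-periodic, then only
  finitely many $X_n$ have the form $\tau^aY$ with $a\geqslant0$.} Otherwise
  $X_0$ is a predecessor of $\tau^aY$ for infinitely many $a$. By
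  \ref{ss:semistable}, the left stable component containing $\tau^aY$ for large
  $a$ has an oriented cycle. By \ref{ss:cylinder}, some cylinder contains
  $\tau^aY$ for all large $a$. This contradicts Step~1.

  \emph{Step 3.} The modules which are not right stable are the modules
  $\tau^aI$ with $I$ injective and $a\geqslant0$. By Step~2, only finitely many
  $X_n$ are of this form. So $X_n$ lies, for large $n$, in one right stable
  component $\cD$, which is infinite. Suppose that $\cD$ has an oriented cycle,
  and apply the dual of the lemma in \ref{ss:cylinder}. Case (a) contradicts
  Step~1. In case (b), the path meets the $\tau$-orbit of some $Y\in\cD$
  infinitely many times. By Step~2 it meets $\tau^{-a}Y$ for infinitely many
  $a\geqslant0$, and this again contradicts Step~1.
\end{proof}

\subsection{The component attached to a generic module}\label{ss:attached}

Let $\cD$ be a right stable component without oriented cycles. Say that $G$ is
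\emph{attached} to $\cD$ if, for every $Y\in\cD$, there are infinitely many
$m\geqslant0$ such that $\ell(\tau^{-m}Y)\neq0$.

\begin{prop}
  If $R(X,G)\neq0$ for some $X\in\modA$, then $G$ is attached to some right
  stable component without oriented cycles.
\end{prop}

\begin{proof}
  One may assume that $X\in\indA$. Let $x_0$ be a vertex over $X$ in the
  universal cover of its component. Let $\gamma$ be a labelled path starting in
  $x_0$ such that $\gamma^*\neq0$, for instance the trivial one. Apply
  \ref{ss:hooks} at the endpoint of $\gamma$. This extends $\gamma$ to a labelled
  path with the same property and at least one more hook. By induction there is
  an infinite labelled path $x_0\to x_1\to\cdots$ with infinitely many hooks, all
  of whose initial segments $\gamma$ satisfy $\gamma^*\neq0$. In particular these
  segments are non-zero in $\kk(\tG)$, and the modules $X_n=\pi x_n$ satisfy
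  $\ell(X_n)\neq0$. By \ref{ss:paths}, there is a right stable component $\cD$
  without oriented cycles which contains $X_n$ for large $n$.

  For $Y\in\cD$ set $\mu(Y)=\sup\{m\geqslant0\mid\ell(\tau^{-m}Y)\neq0\}$, with
  $\sup\emptyset=-\infty$. Clearly $\mu(Y)\geqslant\mu(\tau^{-1}Y)+1$. If
  $Y\to Z$ is an arrow of $\cD$, then \eqref{eq:mesh} gives
  \[
  \ell(\tau^{-m}Z)\leqslant\ell(\tau^{-m}Y)+\ell(\tau^{-m-1}Y),
  \]
  and hence $\mu(Y)\geqslant\mu(Z)$. So, for large $n$, the sequence $\mu(X_n)$
  is non-negative and non-increasing. If it took a finite value, it would drop
  at each later hook, which is impossible. Thus $\mu(X_n)=\infty$ for large $n$.
  Given $Y\in\cD$, there is a path $Y\leads\tau^{-c}X_n$ in $\cD$ for some
  $c\geqslant0$. Therefore $\mu(Y)=\infty$.
\end{proof}

\subsection{The type of the component}\label{ss:type}

\begin{prop}
  If $G$ is attached to $\cD$, then $\cD$ is Euclidean.
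\end{prop}

\begin{proof}
  Let $\Sigma=\NN\Delta$ be as in \ref{ss:acyclic}. Suppose first that every
  finite connected subquiver of $\Delta$ is Dynkin. Then
  $\dim R(Y,Z)\leqslant6$ for all $Y\in\Sigma$ and $Z\in\indA$. By
  \ref{ss:breadth}, $\ell$ vanishes on $\Sigma$, which contradicts the
  hypothesis. So $\Delta$ has a Euclidean subquiver $Q$, not necessarily full.
  It remains to prove that $Q=\Delta$.

  Let $\delta$ be the minimal positive imaginary root of $Q$, extended by zero
  to $\Delta$. Let $\Delta'$ and $H$ be as in \ref{ss:acyclic}, with
  $Q\subseteq\Delta'$. Take a simple homogeneous regular module over the
  quotient of $H$ defined by $Q$, and let $N$ be this module viewed over $H$. It
  is indecomposable, it has dimension vector $\delta$ and it has a non-split
  self-extension. So $N$ is not preprojective, and $\Hom_H(N,Z)=0$ for every
  preprojective $H$-module $Z$. Consider the standard projective resolution
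  \[
  0\to\bigoplus_{x\to y}P_x^{\delta_y}\xrightarrow{\ f\ }
  \bigoplus_yP_y^{\delta_y}\to N\to0 .
  \]
  The morphism $f$ is defined over $\kk(\NN\Delta)$ and does not change when
  $\Delta'$ is enlarged. Hence $\kk(\NN\Delta)(f,Z)$ is injective for every
  $Z\in\NN\Delta$. The same holds for the translate $\tau^{-n}f$, for every
  $n\geqslant0$, because $\tau^{-n}$ is a full embedding of $\kk(\NN\Delta)$
  into itself whose image is closed under successors.

  By \ref{ss:acyclic}, this gives a monomorphism of functors on $\modA$
  \[
  \bigoplus_yR(\tau^{-n}y,-)^{\delta_y}\longrightarrow
  \bigoplus_{x\to y}R(\tau^{-n}x,-)^{\delta_y}.
  \]
  Evaluate it on $G$ and write $\ell_n(y)=\ell(\tau^{-n}y)$. Then
  \[
  a_n:=\sum_y\delta_y\Big(\sum_{x\to y}\ell_n(x)-\ell_n(y)\Big)\geqslant0 .
  \]
  On the other hand, \eqref{eq:mesh} for the mesh starting in $\tau^{-n}y$ reads
  \[
  \sum_{x\to y}\ell_{n+1}(x)-\ell_{n+1}(y)\leqslant
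  \ell_n(y)-\sum_{y\to z}\ell_n(z).
  \]
  Multiplying by $\delta_y$ and summing over $y$ yields
  \[
  a_n-a_{n+1}\geqslant\sum_zc_z\,\ell_n(z),\qquad\text{where}\quad
  c_z=\sum_{y\to z}\delta_y+\sum_{z\to y}\delta_y-2\delta_z
  \]
  and the sums defining $c_z$ run through the arrows of $\Delta$. The arrows of
  $Q$ alone contribute $2\delta_z$ to these sums, so $c_z\geqslant0$ for all $z$.

  Suppose that $Q\neq\Delta$. As $\Delta$ is connected, some arrow outside $Q$
  has an endpoint in $Q$, and its other endpoint $z$ satisfies $c_z>0$. The $a_n$
  form a non-increasing sequence of non-negative integers. Hence $\ell_n(z)=0$
  for large $n$, which contradicts the hypothesis.
\end{proof}

\subsection{Uniqueness of the generic module}\label{ss:unique}

\begin{prop}
  Up to isomorphism, at most one generic module is attached to a given Euclidean
  right stable component.
\end{prop}

\begin{proof}
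  Identify $\kk(\NN\Delta)$ with the category of indecomposable preprojective
  modules over the tame hereditary algebra $H$, as in \ref{ss:acyclic}. Let
  $\partial$ be the defect of $H$. It takes integer values, and an indecomposable
  module is preprojective, regular or preinjective according as its defect is
  negative, zero or positive. Choose $X\in\Delta$ such that $P=P_X$ has defect
  $-1$.

  Let $f\colon P\to Y$ be a non-zero morphism with $Y$ preprojective. Non-zero
  submodules of preprojective modules have negative defect. Hence $f$ is
  injective. Moreover its cokernel $C$ has no non-zero preinjective summand, since
  the inverse image in $Y$ of such a summand would have non-negative defect. Write
  $C=C_p\oplus C_r$ with $C_p$ preprojective and $C_r$ regular. For every
  indecomposable preprojective $Z$ there is an exact sequence
  \[
  0\to\Hom_H(C_p,Z)\to\Hom_H(Y,Z)\to\Hom_H(P,Z)\to\Ext^1_H(C,Z).
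  \]
  The last term is dual to $\Hom_H(\tau_H^{-1}Z,C)$. Its dimension is bounded
  independently of $Z$, because $C_p$ has finitely many predecessors and $C_r$ is
  $\tau_H$-periodic. This has two consequences.
  \begin{enumerate}[(i)]
  \item For every non-zero subfunctor $\Theta$ of $R(X,-)$, the quotient
    $R(X,-)/\Theta$ has bounded dimension on $\indA$. By \ref{ss:breadth} it
    vanishes on every generic module.
  \item For large $m$ there is a non-zero morphism $P\to\tau_H^{-m}P$. Its cokernel
    has defect zero, so that $C_p=0$. Hence $R(\tau^{-m}X,-)$ embeds in $R(X,-)$.
  \end{enumerate}

  Let $G$ and $G'$ be generic modules attached to the component. By (ii), there are
  non-zero elements $v\in R(X,G)$ and $v'\in R(X,G')$. View $v$ as an element of
  $R(X,G\oplus G')$, and apply the lemma of \ref{ss:generic} to the endofinite
  module $G\oplus G'$ and to a representative of $v$. It gives a subfunctor $\Theta$
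  of $R(X,-)$ such that
  \[
  \Theta(G\oplus G')=\End_A(G\oplus G')\,v .
  \]
  This subfunctor is non-zero, so $\Theta(G\oplus G')=R(X,G\oplus G')$ by (i). Hence
  there exists $\alpha\colon G\to G'$ with $\alpha v=v'$. By symmetry there exists
  $\beta\colon G'\to G$ with $\beta v'=v$. Neither $1-\beta\alpha$ nor
  $1-\alpha\beta$ is invertible. Since $\End_A(G)$ and $\End_A(G')$ are local, both
  $\beta\alpha$ and $\alpha\beta$ are invertible. Thus $G\simeq G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
  Let $G$ be a generic module such that $R(X,G)\neq0$ for some $X\in\modA$. By
  \ref{ss:attached} and \ref{ss:type}, it is attached to a Euclidean right stable
  component. By \ref{ss:unique}, this component determines $G$ up to isomorphism. By
  the lemma in \ref{ss:acyclic}, there are finitely many such components.
\end{proof}

\section{Application to the powers of the infinite radical}\label{sec:appl}

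\begin{proof}[Proof of Theorem~\ref{thm1}]
  The standard duality exchanges conditions (a) and (b), and $A$ is domestic if and
  only if $A^{\mathrm{op}}$ is. So assume (a).

  Let $G$ be a generic module and suppose that $R(X,G)=0$ for all $X\in\modA$. Choose
  a non-zero morphism $u_0\colon X_0\to G$ with $X_0\in\indA$. Assume that morphisms
  $f_i\in\rad^\infty(X_{i-1},X_i)$, for $1\leqslant i\leqslant n$, and
  $u_n\colon X_n\to G$ have been constructed, with $X_i\in\indA$ and
  $u_nf_n\cdots f_1\neq0$. Since $R(X_n,G)=0$, the morphism $u_n$ is a finite sum of
  composites $uf$, where $f\in\rad^\infty(X_n,Y)$, $Y\in\indA$ and $u\colon Y\to G$.
  One of them satisfies $uff_n\cdots f_1\neq0$. Take $X_{n+1}=Y$, $f_{n+1}=f$ and
  $u_{n+1}=u$. The resulting sequence $(f_n)_n$ contradicts (a).

  Thus every generic module $G$ satisfies $R(X,G)\neq0$ for some $X\in\modA$. By
  Theorem~\ref{thm2} there are finitely many generic modules up to isomorphism. By the
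  theorem recalled in \ref{ss:generic}, $A$ is domestic.
\end{proof}

The result also gives a lower bound for the transfinite powers of the radical over any
non-domestic algebra.

\begin{prop}
  If $A$ is not domestic, then $\bigcap_{n\geqslant1}(\rad^\infty)^n\neq0$.
\end{prop}

\begin{proof}
  By Theorem~\ref{thm1}, for every $n$ there is a non-zero morphism $f\colon X\to Y$ in
  $(\rad^\infty)^n$. Let $DA$ be the $\kk$-dual of $A$. There are morphisms $A\to X$ and
  $Y\to DA$ whose composite with $f$ is non-zero. Hence the spaces
  $(\rad^\infty)^n(A,DA)$ form a decreasing sequence of non-zero subspaces of the
  finite-dimensional space $\Hom_A(A,DA)$. Their intersection is non-zero.
\end{proof}

\end{document}
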